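\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\An}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title[Operators without invariant closed subsets]{Operators without non-trivial invariant closed subsets on the spaces of test functions, distributions and real analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a non-empty open subset of $\R^d$. On each of the spaces $\DD(\Omega)$ of test functions, $\DD'(\Omega)$ of distributions and $\An(\Omega)$ of real analytic functions, we construct a continuous linear operator under which every non-zero vector has a dense orbit. The Invariant Subspace and Subset Problems therefore have negative answers on these spaces. The three examples come from one criterion, which requires neither a metric nor a Schauder basis. It also yields a complete answer to both problems for countable direct sums of separable Fr\'echet spaces with continuous norms.
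\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are complex Hausdorff locally convex spaces, and operators are linear and continuous. The \emph{Invariant Subspace Problem} for a space $X$ asks whether each operator on $X$ leaves invariant some closed subspace other than $\{0\}$ and $X$. The \emph{Invariant Subset Problem} is the same question for non-empty closed subsets. An operator $T$ is a counterexample to the second problem, and hence to the first, exactly when every $x\neq0$ is \emph{hypercyclic}, that is, has a dense orbit $\{T^mx \,;\, m\ge0\}$.

\smallskip
For Banach spaces, the first counterexamples are those of Enflo \cite{E} and Read \cite{R1} for subspaces, and of Read \cite{R2} for subsets. Grivaux and Roginskaya \cite{GR} extended Read's method to a large class of non-reflexive spaces. Counterexamples on Hilbert space have been found very recently, in \cite{C} for subspaces (see also \cite{T}) and in \cite{BCNV} for subsets.

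\smallskip
Many of the basic spaces of analysis are not normable, and there the problems have a history of their own. Atzmon \cite{A} built a nuclear Fr\'echet space carrying an operator with no non-trivial invariant closed subspace. Goli\'nski \cite{G1} found such operators on classical spaces, among them the space $s$ of rapidly decreasing sequences and the space $H(\C)$ of entire functions. The Invariant Subset Problem was then solved for $s$ by Goli\'nski \cite{G2} and for $H(\C)$ by Menet \cite{M1}. Goli\'nski and Przestacki \cite{GP} solved the Invariant Subspace Problem for $C^\infty(\R)$, and Menet \cite{M2} did so for all Fr\'echet spaces with a Schauder basis and no continuous norm. Shkarin \cite{S1} gave a counterexample on a complete space of countable dimension.

\smallskip
The classical spaces covered by these works are Fr\'echet spaces with a basis. For invariant subspaces, transposition adds the duals of the reflexive ones. This leaves out the space $\DD(\Omega)$ of test functions, its strong dual $\DD'(\Omega)$, and the space $\An(\Omega)$ of real analytic functions. None of them is a Fr\'echet space or the dual of one, and $\An(\Omega)$ has no Schauder basis by a theorem of Doma\'nski and Vogt \cite{DV}. Even the existence of an operator on $\DD(\Omega)$ with one dense orbit is a non-trivial result, due to Bonet, Frerick, Peris and Wengenroth \cite{BFPW}. As far as we know, both problems have remained open for all three spaces. Our main result settles them.

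\begin{theorem}\label{main}
Let $\Omega$ be a non-empty open subset of $\R^d$. Each of the spaces $\DD(\Omega)$, $\DD'(\Omega)$ and $\An(\Omega)$ supports an operator with no non-trivial invariant closed subset. The operator on $\DD'(\Omega)$ can be taken to be the transpose of the operator on $\DD(\Omega)$.
\end{theorem}

We deduce Theorem \ref{main} from two general statements. Call a space $X$ \emph{admissible} if it is infinite-dimensional, barrelled and sequentially complete, and if
\begin{itemize}
\item some bounded sequence in $X$ has dense linear span;
\item some pointwise bounded sequence of continuous functionals separates the points of $X$.
\end{itemize}
An infinite-dimensional separable Fr\'echet space with a continuous norm is admissible. Indeed, a dense sequence can be rescaled so as to be bounded, and functionals which norm its terms for the given norm separate points.

\smallskip
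The first statement concerns locally convex direct sums. It makes no assumption on the geometry of the summands.

\begin{theorem}\label{sums}
Let $X=\bigoplus_{r\ge0}X_r$, where each $X_r$ is admissible. Then there is an operator $T$ on $X$ with no non-trivial invariant closed subset. If all the $X_r$ are Montel spaces, then the transpose of $T$ has no non-trivial invariant closed subset in the strong dual of $X$.
\end{theorem}

For Fr\'echet summands this leads to a characterization.

\begin{corollary}\label{char}
Let $X=\bigoplus_{r\ge0}X_r$, where each $X_r$ is a non-zero separable Fr\'echet space with a continuous norm. The following assertions are equivalent:
\begin{enumerate}
\item some operator on $X$ has no non-trivial invariant closed subset;
\item some operator on $X$ has no non-trivial invariant closed subspace;
\item infinitely many of the $X_r$ are infinite-dimensional.
\end{enumerate}
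\end{corollary}

When the $X_r$ are reflexive Banach spaces with bases, the equivalence of (2) and (3) follows from \cite{M2} by duality. That argument does not apply to $\DD(\Omega)$, and it says nothing about invariant subsets.

\smallskip
The second statement is designed for $\An(\Omega)$. A \emph{weight} is a positive sequence $(w(i))_{i\ge0}$ such that $w(0)=1$ and $\frac12\le w(i+1)/w(i)\le2$ for all $i$.

\begin{theorem}\label{row}
Let $X$ be admissible. Suppose that there are a biorthogonal system $(g_i,g_i^*)_{i\ge0}$ in $X\times X'$ and a countable set $\WW$ of weights with the following property: for every $x\in X$ and every continuous seminorm $q$, there is $w\in\WW$ such that
\begin{equation}\label{scale}
g_i^*(x)=O\Big(\frac{w(i)}{i+1}\Big)\qquad\text{and}\qquad q(g_i)=O\Big(\frac1{(i+1)w(i)}\Big).
\end{equation}
Then $X$ supports an operator with no non-trivial invariant closed subset.
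\end{theorem}

Section \ref{sec2} describes the operators which we use and states three conditions on their parameters. Section \ref{sec3} shows that these conditions make every non-zero vector hypercyclic. We fulfil them in two different ways in Sections \ref{sec4} and \ref{sec5}, which prove Theorems \ref{sums} and \ref{row}. Theorem \ref{main} is proved in Section \ref{sec6}. Section \ref{sec7} contains the proof of Corollary \ref{char} and some further examples.

\section{Read's type operators on locally convex spaces}\label{sec2}

\subsection{An informal description}

We follow the pattern of Read \cite{R1,R2}, with the terminology of \cite{GR}. The operator is the forward shift along a sequence $(e_j)$, which is obtained from a biorthogonal system $(f_j)$ by a triangular change of coordinates. On \emph{lay-off intervals}, $e_j$ is a multiple of $f_j$. On \emph{working intervals}, the definition of $e_j$ forces a high power of $T$ to imitate a prescribed polynomial in $T$. These are the (c)-intervals of \cite{GR}. They ensure that orbit closures are subspaces. In our setting, two consecutive intervals attached to the polynomial $1$ also give cyclicity, so that no other kind of working interval is needed.

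\smallskip
Two requirements compete on a working interval. The new vectors, once rescaled, must be small for a given seminorm $q$. The corresponding rescaled coordinates of a given vector $x$ must be small too. In Theorem \ref{row} we meet both requirements by using the gap between the two estimates in \eqref{scale}. This use of non-normability goes back to \cite{A,G1,G2}. In a direct sum we put the working interval in a summand where $x$ vanishes.

\smallskip
Direct sums present a further difficulty. Errors which spread over more and more summands do not tend to zero, however small they are. We therefore let the sequence $(f_j)$ pass slowly through the summands, as is done for products in \cite{GP,M2}, and then come back from a remote summand in a single step. The size of that step does not affect continuity, since each vector has only finitely many non-zero components.

\subsection{Two preliminary facts}

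An \emph{M-basis} is a finite or countable biorthogonal system whose vectors have dense span and whose functionals are continuous and separate points.

\begin{fact}\label{mb}
Suppose that $Z$ has a bounded sequence with dense span, and a pointwise bounded sequence of continuous functionals which separates points. Then $Z$ has an M-basis $(z_l,z_l^*)$, and there are numbers $\rho_l\ge1$ such that $q(z_l)=O(\rho_l)$ for each continuous seminorm $q$ and $z_l^*(x)=O(\rho_l)$ for each $x\in Z$.
\end{fact}

\begin{proof}
The linear spans of the two sequences are in non-degenerate duality. Markushevich's biorthogonalization \cite[Proposition 1.f.3]{LT}, which is purely algebraic, gives biorthogonal Hamel bases $(z_l)$ and $(z_l^*)$ of these spans. Write $z_l$ and $z_l^*$ as finite combinations of the given sequences. Take for $\rho_l$ one plus the sum of the moduli of all the coefficients.
\end{proof}

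The next fact is a quantitative form of the unicellularity of a Jordan block.

\begin{fact}\label{jordan}
For every integer $\xi\ge1$ and every $B\ge1$ there is $\kappa(\xi,B)\in(0,1]$ with the following property. Let $a=(a_j)_{0\le j<\xi}$ and $\psi=(\psi_j)_{0\le j<\xi}$ be non-zero vectors of $\C^\xi$. If $|a_j|\ge B^{-3}\|a\|_\infty$ and $|\psi_l|\ge B^{-3}\|\psi\|_\infty$ for some indices $j\le l$, then
\[
\max_{0\le m<\xi}\Big|\sum_{i<\xi-m}a_i\psi_{i+m}\Big|\ge\kappa(\xi,B)\,\|a\|_\infty\|\psi\|_\infty .
\]
\end{fact}

\begin{proof}
The pairs of norm-one vectors which satisfy the hypothesis form a compact set, so it suffices to see that the left-hand side is not zero. Let $j'$ be the first index with $a_{j'}\ne0$ and $l'$ the last index with $\psi_{l'}\ne0$. Then $j'\le l'$, and for $m=l'-j'$ the sum equals $a_{j'}\psi_{l'}$.
\end{proof}

\subsection{Definition of the operator $T$}

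Let $X$ be barrelled and sequentially complete, with an M-basis $(f_j,f_j^*)_{j\ge0}$. We write $x_j=f_j^*(x)$, and we assume that there are numbers $\rho_j\ge1$ such that
\begin{equation}\label{growth}
x_j=O(\rho_j)\qquad\text{for every }x\in X.
\end{equation}
In the applications the M-basis and the numbers attached to its members are given in advance. Only the order of enumeration is chosen during the construction.

\smallskip
Let $\PP$ be the set of polynomials with coefficients in $\mathbb Q+i\mathbb Q$. We denote by $|p|$ the sum of the moduli of the coefficients of $p$. Put $\xi_1=1$ and $e_0=f_0$. At step $n\ge1$ we choose an integer $c_n\ge3\xi_n$, a polynomial $p_n\in\PP$ of degree less than $n$, and positive numbers $\lambda_j$ for $\xi_n\le j<\xi_{n+1}$, where
\[
\xi_{n+1}=c_n+\xi_n .
\]
Note that $\deg p_n<n\le\xi_n$. On the lay-off interval $[\xi_n,c_n)$ and on the working interval $[c_n,\xi_{n+1})$ we set
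\begin{align}
e_j&=\lambda_jf_j &&(\xi_n\le j<c_n),\label{layoff}\\
e_{c_n+i}&=\lambda_{c_n+i}f_{c_n+i}+p_n(T)e_i &&(0\le i<\xi_n).\label{work}
\end{align}
Here $T$ is given by
\[
Te_j=e_{j+1}.
\]
The vector $p_n(T)e_i$ involves only indices below $2\xi_n$, so the definition is not circular. The vectors $e_j$ form a Hamel basis of $F=\spn[f_j\,;\,j\ge0]$, and $T$ is a linear map on $F$. We write $\|\sum a_je_j\|=\sum|a_j|$ for vectors of $F$, and
\[
\pi_nx=\sum_{j<\xi_n}x_jf_j\qquad(x\in X).
\]

The first $n-1$ steps determine two numbers $B_n$ and $\eps_n$. Starting from $B_0=\eps_0=1$, let
\[
B_n=2B_{n-1}+\sum_{j<\xi_n}\rho_j\|f_j\|+\sum_{i,j<\xi_n}|f_i^*(e_j)|,
\qquad
\eps_n=\kappa(\xi_n,B_n)\,B_n^{-4}\,\eps_{n-1}.
\]
Both are known before step $n$ begins. We have $B_n\to\infty$ and
\begin{equation}\label{basic}
\|\pi_nx\|=O(B_n),\qquad B_n\eps_n\le\eps_{n-1},\qquad\sum_{l\ge n}\eps_l\le2\eps_n .
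\end{equation}
From now on, the constants implied by $O(\cdot)$ may depend on a vector $x$, a seminorm $q$ and a fixed polynomial $p$, but never on $n$.

\smallskip
Let $\xi_n\le j<\xi_{n+1}$ and $1\le m\le\xi_n$. By \eqref{layoff} and \eqref{work}, the vector $T^mf_j$ has one of three forms.

\smallskip
\textbf{Case (a):} $j$ and $j+m$ lie in the same interval. Then
\[T^mf_j=\frac{\lambda_{j+m}}{\lambda_j}f_{j+m}.\]

\textbf{Case (b):} $j<c_n\le j+m$. Then $j+m$ lies in the working interval, and
\[T^mf_j=\lambda_j^{-1}e_{j+m}.\]

\textbf{Case (c):} $j=c_n+i$ with $i\ge0$ and $i+m\ge\xi_n$. Then
\[T^mf_j=\lambda_j^{-1}e_{j+m}-\lambda_j^{-1}p_n(T)e_{i+m}.\]
Here $\xi_{n+1}\le j+m<2\xi_{n+1}$, and $p_n(T)e_{i+m}$ involves only the $e_l$ with $\xi_n\le l<3\xi_n$.

\subsection{Three conditions, and the continuity of $T$}

For $x\in X$ and a continuous seminorm $q$, define
\begin{gather*}
\sigma_n(q)=\max_{\xi_n\le j<3\xi_n}q(e_j),\qquad
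\tau_n(x,q)=\sum_{\xi_n\le j<\xi_{n+1}}|x_j|\max_{1\le m\le\xi_n}q(T^mf_j),\\
\alpha_n(x)=\sum_{c_n\le j<\xi_{n+1}}\frac{|x_j|}{\lambda_j},\qquad
\beta_n(q)=\max_{c_n\le j<\xi_{n+1}}\lambda_j\,q(f_j).
\end{gather*}
Let $p\in\PP$. A set $N$ of positive integers is \emph{adapted} to $(x,q,p)$ if it contains infinitely many pairs of consecutive integers and if, for $n\in N$,
\[
p_n=p,\qquad \beta_n(q)=O(\eps_n),\qquad \alpha_n(x)\Big(1+\max_{j<2\xi_n}q(e_j)\Big)=O(\eps_n).
\]
We shall choose the parameters so that the following conditions hold for all $x$, $q$ and $p$:
\begin{itemize}
\item[(C1)] $\sigma_n(q)=O(\eps_n)$;
\item[(C2)] $\tau_n(x,q)=O(\eps_n)$;
\item[(C3)] some set is adapted to $(x,q,p)$.
\end{itemize}
One part of (C2) is a consequence of (C1).

\begin{fact}\label{first}
If \textup{(C1)} holds, then the terms $\lambda_j^{-1}e_{j+m}$ of Case (c) contribute $O(\eps_n)$ to $\tau_n(x,q)$.
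\end{fact}

\begin{proof}
Since $\lambda_j^{-1}\le\|f_j\|$, \eqref{growth} gives $\alpha_n(x)=O(B_{n+1})$. The contribution is at most $\alpha_n(x)\sigma_{n+1}(q)=O(B_{n+1}\eps_{n+1})=O(\eps_n)$.
\end{proof}

\begin{proposition}\label{cont}
If \textup{(C2)} holds, then $T$ extends to an operator on $X$, and
\begin{equation}\label{tail}
\max_{1\le m\le\xi_n}q\big(T^m(x-\pi_nx)\big)=O(\eps_n).
\end{equation}
\end{proposition}

\begin{proof}
By (C2), $\sum_j|x_j|\,q(Tf_j)$ is finite for every continuous seminorm $q$. Since $X$ is sequentially complete, the series $\sum_jx_jTf_j$ converges. Its sum depends continuously on $x$ by the Banach--Steinhaus theorem, and it equals $Tx$ when $x\in F$. This defines the extension. Applying $T^{m-1}$ gives $T^mx=\sum_jx_jT^mf_j$ for every $m\ge1$. The left-hand side of \eqref{tail} is therefore at most $\sum_{l\ge n}\tau_l(x,q)=O(\eps_n)$.
\end{proof}

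We do not claim that $\pi_nx$ tends to $x$. This is why no Schauder basis is needed.

\section{A criterion for every non-zero vector to be hypercyclic}\label{sec3}

\begin{proposition}\label{crit}
Suppose that \textup{(C1)}, \textup{(C2)} and \textup{(C3)} hold. Then, for every non-zero $x\in X$:
\begin{itemize}
\item[(P1)] the closure of the orbit of $x$ contains $p(T)x$ for every polynomial $p$ with $p(0)=0$;
\item[(P2)] $\spn[T^mx\,;\,m\ge1]$ is dense in $X$.
\end{itemize}
Consequently $T$ has no non-trivial invariant closed subset.
\end{proposition}

\subsection{The action of the powers $T^{c_n+m}$}

Both properties rest on the following estimate.

\begin{lemma}\label{key}
Let $N$ be adapted to $(x,q,p)$. For $n\in N$, write $\pi_nx=\sum_{j<\xi_n}a_je_j$ and $\pi_{n+1}x=\sum_{j<\xi_{n+1}}a'_je_j$. Then
\begin{equation}\label{change}
\sum_{j<\xi_n}|a_j'-a_j|\le|p|\,\alpha_n(x),
\end{equation}
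and
\begin{equation}\label{power}
\max_{0\le m<\xi_n}q\Big(T^{c_n+m}x-p(T)\sum_{j<\xi_n-m}a_je_{j+m}\Big)=O(B_n\eps_n).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{layoff} and \eqref{work},
\[
\pi_{n+1}x-\pi_nx=\sum_{\xi_n\le j<\xi_{n+1}}\frac{x_j}{\lambda_j}e_j-\sum_{i<\xi_n}\frac{x_{c_n+i}}{\lambda_{c_n+i}}\,p(T)e_i .
\]
Only the second sum has coordinates below $\xi_n$. This proves \eqref{change}.

Let $0\le m<\xi_n$, so that $1\le c_n+m<\xi_{n+1}$. All errors below are measured with $q$. By \eqref{tail}, the vector $T^{c_n+m}x$ differs from
\[
\sum_{j<\xi_{n+1}}a_j'e_{c_n+m+j}
\]
by $O(\eps_{n+1})$. If $j\ge\xi_n-m$, the index $c_n+m+j$ lies in $[\xi_{n+1},2\xi_{n+1})$. By (C1) and \eqref{basic}, these terms contribute $O(B_{n+1}\eps_{n+1})=O(\eps_n)$. By \eqref{work}, the remaining terms add up to
\[
\sum_{j<\xi_n-m}a_j'\lambda_{c_n+m+j}f_{c_n+m+j}+\sum_{j<\xi_n-m}a_j'\,p(T)e_{j+m}.
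\]
The first sum is at most $(\|\pi_nx\|+|p|\alpha_n(x))\beta_n(q)=O(B_n\eps_n)$. Replacing $a_j'$ by $a_j$ in the second sum causes an error of at most
\[
|p|^2\alpha_n(x)\max_{j<2\xi_n}q(e_j)=O(\eps_n).\qedhere
\]
\end{proof}

\subsection{Proof of Property (P1)}

By approximating coefficients, we may assume that $p\in\PP$. Let $q$ be a continuous seminorm, and let $N$ be adapted to $(x,q,p)$. Formula \eqref{power} with $m=0$ shows that $q(T^{c_n}x-p(T)\pi_nx)\to0$ along $N$. Since $p(0)=0$, \eqref{tail} gives $q(p(T)(x-\pi_nx))\to0$. Hence
\begin{equation}\label{limit}
\lim_{n\in N,\ n\to\infty}q\big(T^{c_n}x-p(T)x\big)=0 .
\end{equation}
As $q$ is arbitrary, (P1) follows.

\subsection{Proof of Property (P2)}

Suppose that (P2) fails. By the Hahn--Banach theorem there is a non-zero $y\in X'$ such that $y(T^mx)=0$ for every $m\ge1$. Put $\psi_j=y(e_j)$. Since $(f_j,f_j^*)$ is an M-basis, we can fix indices $j_0$ and $j_1$ with $x_{j_0}\ne0$ and $\psi_{j_1}\ne0$.

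Let $q=|y|$, and let $N$ be adapted to $(x,q,1)$. We consider large integers $n$ such that $n$ and $n+1$ belong to $N$. Write
\[
\xi=\xi_{n+1},\qquad B=B_{n+1},\qquad\pi_{n+1}x=\sum_{j<\xi}a_je_j,\qquad\psi=(\psi_j)_{j<\xi}.
\]
Formula \eqref{power} at step $n+1$ gives
\begin{equation}\label{upper}
\max_{0\le m<\xi}\Big|\sum_{j<\xi-m}a_j\psi_{j+m}\Big|=O(B\eps_{n+1})=O\big(\kappa(\xi,B)B^{-3}\big).
\end{equation}
We now use step $n$ to check the hypothesis of Fact \ref{jordan}.

\smallskip
We have $x_{j_0}=f_{j_0}^*(\pi_nx)$. By the definition of $B_n$, one of the coordinates of $\pi_nx$ in the basis $(e_j)$ has modulus at least $|x_{j_0}|/B_n$. Since $B_n\alpha_n(x)\to0$ along $N$, \eqref{change} gives an index $j<\xi_n$ such that
\[
|a_j|\ge\frac{|x_{j_0}|}{2B_n}\ge\frac{|x_{j_0}|}{B}.
\]
Moreover $\|a\|_\infty=O(B)$, so $|a_j|\ge B^{-3}\|a\|_\infty$ for large $n$.

\smallskip
Next, $\|\psi\|_\infty\ge|\psi_{j_1}|$. By \eqref{work}, $|\psi_{c_n+i}-\psi_i|\le\beta_n(q)$ for every $i<\xi_n$, and $\beta_n(q)\to0$ along $N$. So, wherever the maximum of $|\psi_i|$ is attained, for large $n$ there is an index $l\in[\xi_n,\xi)$ with
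\[
|\psi_l|\ge\tfrac12\|\psi\|_\infty\ge B^{-3}\|\psi\|_\infty .
\]

Since $j<l$, Fact \ref{jordan} shows that the left-hand side of \eqref{upper} is at least $\kappa(\xi,B)\,|x_{j_0}\psi_{j_1}|\,B^{-1}$. This contradicts \eqref{upper} as $n\to\infty$, and Proposition \ref{crit} is proved. \qed

\smallskip
The argument uses no upper bound on $\|\psi\|_\infty$. This matters for direct sums, where a functional can grow arbitrarily fast from one summand to the next.

\section{Operators on countable direct sums: proof of Theorem \ref{sums}}\label{sec4}

Put $W_k=X_0\oplus\dots\oplus X_k$. Every bounded subset of $X$ lies in some $W_k$, and $X$ is barrelled and sequentially complete. Apply Fact \ref{mb} to each $X_r$. We call the resulting infinite system the \emph{row} $r$. The union of the rows is an M-basis of $X$.

Whatever the enumeration $(f_j)$ of this M-basis, the associated numbers $\rho_j$ have the following property. For every $k$, every $x\in W_k$ and every continuous seminorm $q$, there is a constant $C$ such that
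\begin{equation}\label{rows}
\begin{aligned}
&|x_j|\le C\rho_j\ \text{ for all } j,\qquad x_j=0\ \text{ if }f_j\notin W_k,\\
&q(f_j)\le C\rho_j\ \text{ if }f_j\in W_{k+1}.
\end{aligned}
\end{equation}
In particular \eqref{growth} holds.

\subsection{Choice of the parameters}

Fix a sequence of pairs $(p_n,r_n)$, with $p_n\in\PP$, $\deg p_n<n$ and $r_n\ge0$, in which every pair $(p,r)$ occurs infinitely often at two consecutive places. Let $f_0$ be the first vector of row $0$.

\smallskip
$\bullet$ \textbf{The vectors $f_j$.} At step $n$, put $c_n=(2n+3)\xi_n$. Cut the lay-off interval into $n+1$ consecutive blocks of length $2\xi_n$, numbered from $0$ to $n$. Fill block $r$ with the first $2\xi_n$ unused vectors of row $r$. Then fill the working interval with the first $\xi_n$ unused vectors of row $r_n$. In this way every vector of every row is eventually used.

\smallskip
$\bullet$ \textbf{The numbers $\lambda_j$.} Let $M_n=\max_{j<\xi_{n+1}}\rho_j$, and choose $t_n\in(0,1)$ such that
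\begin{equation}\label{tn}
\xi_{n+1}M_n^2(1+|p_n|)\,t_n\le\eps_n .
\end{equation}
Set
\[
\lambda_j=t_n^{\,j+1}\quad(\xi_n\le j<c_n),\qquad\lambda_{c_n+i}=t_n^{\,i+1}\quad(0\le i<\xi_n).
\]

\subsection{Verification of the three conditions}

Fix $x\in W_k$ and a continuous seminorm $q$, and let $C$ be as in \eqref{rows}. The interval $[\xi_n,3\xi_n)$ is filled from row $0$. Hence $\sigma_n(q)\le CM_nt_n\le C\eps_n$, which is (C1).

\smallskip
To prove (C2) we may assume that $n>k$. Only the indices $j$ with $f_j\in W_k$ contribute to $\tau_n(x,q)$. Let $j$ be such an index, and let $1\le m\le\xi_n$.

\textbf{Case (a).} We have $T^mf_j=t_n^mf_{j+m}$. The vector $f_{j+m}$ lies in the row of $f_j$ or in the next one, hence in $W_{k+1}$. Thus $q(T^mf_j)\le CM_nt_n$.

\textbf{Case (b).} This case does not occur, because $f_j$ would lie in row $n$.

\textbf{Case (c).} If $j=c_n+i$ and $\xi_n\le l<3\xi_n$, then $\lambda_j^{-1}e_l=t_n^{\,l-i}f_l$. Here $l>i$ and $f_l$ lies in row $0$. Therefore
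\[
q\big(\lambda_j^{-1}p_n(T)e_{i+m}\big)\le C|p_n|M_nt_n .
\]
By \eqref{tn}, all these terms together contribute at most $C^2\eps_n$ to $\tau_n(x,q)$. The remaining terms of Case (c) are covered by Fact \ref{first}. This proves (C2).

\smallskip
For $p\in\PP$, let
\[
N_{k,p}=\{n\,;\,p_n=p\text{ and }r_n=k+1\}.
\]
If $n\in N_{k,p}$, then $\alpha_n(x)=0$ and $\beta_n(q)\le CM_nt_n\le C\eps_n$. So $N_{k,p}$ is adapted to $(x,q,p)$, and (C3) holds. By Proposition \ref{crit}, $T$ has no non-trivial invariant closed subset.

\subsection{The transpose}

Suppose that the $X_r$ are Montel spaces. Then $X$ is a Montel space, and in particular it is reflexive. Let $T'$ be the transpose of $T$, and let $y\in X'$ be non-zero. By (P2), no non-zero $x\in X$ annihilates all the vectors $T'^my$, $m\ge1$. By reflexivity, these vectors span a strongly dense subspace of $X'$.

Now let $p\in\PP$ satisfy $p(0)=0$, and let $E$ be a bounded subset of $X$. Then $E$ is a relatively compact subset of some $W_k$. The set $N_{k,p}$ is adapted to $(x,|y|,p)$ for every $x\in W_k$. By \eqref{limit}, the functionals $T'^{c_n}y$ converge to $p(T')y$ pointwise on $W_k$ as $n\to\infty$ in $N_{k,p}$. Since $W_k$ is barrelled, they are equicontinuous on $W_k$, so the convergence is uniform on $E$.

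It follows that $p(T')y$ lies in the strong closure of the orbit of $y$. Hence this orbit is dense, and Theorem \ref{sums} is proved. \qed

\section{Operators built on a scale of weights: proof of Theorem \ref{row}}\label{sec5}

By \eqref{scale} and the Banach--Steinhaus theorem, the formula $Px=\sum_ig_i^*(x)g_i$ defines a continuous projection on $X$. Its kernel $Z$ is complemented in $X$, so it satisfies the hypotheses of Fact \ref{mb}. Let $(z_l,z_l^*)_{l\ge1}$ be the resulting M-basis of $Z$, which may be finite or empty. The pairs $(g_i,g_i^*)$ and $(z_l,z_l^*\circ(I-P))$ together form an M-basis of $X$.

Every weight satisfies $2^{-i}\le w(i)\le2^i$. We attach the number $2^i$ to $g_i$, and the numbers given by Fact \ref{mb} to the $z_l$. Then, for every $x$ and $q$, there are $C\ge1$ and $w\in\WW$ such that, for all $i$ and $j$,
\begin{equation}\label{bounds}
|x_j|\le C\rho_j,\quad q(f_j)\le C\rho_j,\quad
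|g_i^*(x)|\le\frac{Cw(i)}{i+1},\quad q(g_i)\le\frac{C}{(i+1)w(i)} .
\end{equation}

\subsection{Choice of the parameters}

Fix a sequence of pairs $(p_n,w_n)\in\PP\times\WW$, with $\deg p_n<n$, in which every pair occurs infinitely often at two consecutive places. Let $f_0=g_0$. We describe step $n$, writing $\xi=\xi_n$ and $c=c_n$.

\smallskip
$\bullet$ \textbf{The vectors $f_j$.} As in \cite{R2,GR}, the vectors of the complement are inserted gradually. Put $f_\xi=z_n$ if $z_n$ exists. Fill all the other places of $[\xi,c+\xi)$ with the first unused vectors $g_i$, in their natural order. Thus
\[
f_j=g_{j-d}\quad\text{for }\xi<j<c+\xi,
\]
where $d$ does not depend on $c$ and $0\le d\le n\le\xi$.

\smallskip
$\bullet$ \textbf{The numbers $\lambda_j$.} Choose an integer $b\ge3\xi$ such that
\begin{equation}\label{bn}
256^{\xi}/(b-\xi)\le\eps_n .
\end{equation}
Let $M=\max_{j\le b+\xi}\rho_j$, and choose $t\in(0,1)$ such that
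\begin{equation}\label{tt}
128^{\xi}\,bM^2t\le\eps_n .
\end{equation}
For an integer $c>b+\xi$, set
\[
\lambda_j=\begin{cases}
8^{-c}\,t^{j}&\text{if }\xi\le j\le b,\\
8^{-c}\,t^{b}\,128^{\,j-b}&\text{if }b<j<c,\\
w_n(j-d)&\text{if }c\le j<c+\xi .
\end{cases}
\]

$\bullet$ \textbf{The integer $c$.} In the estimates below, $K$ stands for finitely many constants. They depend on the earlier steps and on $p_n$, $b$, $M$ and $t$, but not on $c$, $x$ or $q$. We choose $c$ so large that $K/c\le\eps_n$ for each of them.

\subsection{Verification of the three conditions}

Fix $x$ and $q$, and let $C$ and $w$ be as in \eqref{bounds}. We have
\begin{equation}\label{ej}
\max_{j<3\xi}q(e_j)\le CK\qquad\text{and}\qquad\sigma_n(q)\le CK8^{-c}.
\end{equation}
The second inequality gives (C1). For (C2), let $1\le m\le\xi$.

\smallskip
\textbf{Case (a), with $j<b$.} Here $\lambda_{j+m}/\lambda_j\le128^\xi t$ and $j+m\le b+\xi$. By \eqref{tt}, these indices contribute at most $C^2\eps_n$ to $\tau_n(x,q)$.

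\textbf{Case (a), with $j\ge b$.} Here $\lambda_{j+m}/\lambda_j\le128^\xi$. With $i=j-d$, \eqref{bounds} gives
\[
|x_j|\,q(f_{j+m})\le\frac{C^2w(i)}{(i+1)^2w(i+m)}\le\frac{C^22^\xi}{(i+1)^2}.
\]
Since $i\ge b-\xi$, \eqref{bn} shows that these indices contribute at most $C^2\eps_n$.

\textbf{Case (b).} There are $\xi$ indices $j$, all in $[c-\xi,c)$. For each of them $\lambda_j^{-1}\le K16^{-c}$ and $|x_j|\le C2^c$. By \eqref{work} and \eqref{ej},
\[
q(e_{j+m})\le C4^{c+\xi}+CK\le CK4^c .
\]
The total contribution is at most $C^2K2^{-c}\le C^2\eps_n$.

\textbf{Case (c).} There are $\xi$ indices $j$, and $|x_j|/\lambda_j\le C4^{c+\xi}$ for each of them. By \eqref{ej}, $q(p_n(T)e_{i+m})\le CK8^{-c}$, where $i=j-c$. These terms contribute at most $C^2K2^{-c}\le C^2\eps_n$. The remaining ones are covered by Fact \ref{first}.

\smallskip
This proves (C2). Finally, let $p\in\PP$ and let $N=\{n\,;\,p_n=p\text{ and }w_n=w\}$. If $n\in N$ and $j$ lies in the working interval, \eqref{bounds} gives
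\[
\frac{|x_j|}{\lambda_j}\le\frac C{c-\xi}\qquad\text{and}\qquad\lambda_jq(f_j)\le\frac C{c-\xi}.
\]
Together with \eqref{ej}, this shows that $\beta_n(q)$ and $\alpha_n(x)(1+\max_{j<2\xi}q(e_j))$ are both at most $C^2K/c\le C^2\eps_n$. So $N$ is adapted to $(x,q,p)$, and (C3) holds. Theorem \ref{row} now follows from Proposition \ref{crit}. \qed

\section{The three classical spaces: proof of Theorem \ref{main}}\label{sec6}

\subsection{Test functions and distributions}

By the theorem of Valdivia \cite{Va} and Vogt \cite{Vo}, for every non-empty open set $\Omega\subseteq\R^d$ the space $\DD(\Omega)$ is isomorphic to the direct sum of countably infinitely many copies of $s$. The space $s$ is a separable Fr\'echet--Montel space with a continuous norm. Theorem \ref{sums} thus gives the assertions about $\DD(\Omega)$ and $\DD'(\Omega)$.

\subsection{Real analytic functions: finitely many components}

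We use the following standard facts, for which we refer to \cite{Ma} and \cite{D}. The space $\An(\Omega)$ is the inductive limit of the spaces $H(U)$, where $U$ runs over the open neighbourhoods of $\Omega$ in $\C^d$. It is also the projective limit of the spaces $H(L)$ of germs of holomorphic functions on the compact sets $L\subseteq\Omega$. It is complete, barrelled and nuclear, and hence a Montel space.

\smallskip
Suppose that $\Omega$ has finitely many connected components. The monomials $x^\alpha/\alpha!$ form a bounded subset of $H(\C^d)$, hence of $\An(\Omega)$. Compact subsets of $\R^d$ are polynomially convex. By the Oka--Weil theorem, polynomials are therefore dense in each $H(L)$, and so in $\An(\Omega)$.

Take a compact subset of $\Omega$ which contains a ball in each component, and a dense sequence in this set. The evaluations at the points of this sequence are pointwise bounded, and they separate the points of $\An(\Omega)$. Thus $\An(\Omega)$ is admissible.

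\smallskip
After a translation and a dilation, we may assume that $\Omega$ contains the segment $[0,15]\times\{0\}^{d-1}$. For $k\ge0$, let $g_k(x)=e^{ikx_1}$. To define the functionals we use cut-off functions of Ehrenpreis type (see \cite[Sections 1.3 and 8.4]{H}). Put $\chi_0=\mathbf 1_{[0,2\pi]}$ and
\[
\chi_k=\mathbf 1_{[0,2\pi]}*\Big(\frac k8\,\mathbf 1_{[0,8/k]}\Big)^{*k}\qquad(k\ge1).
\]
These functions are supported in $[0,15]$. Define
\[
g_k^*(f)=\frac1{2\pi}\int\chi_k(u)\,f(u,0,\dots,0)\,e^{-iku}\,du .
\]
The Fourier transform of $\chi_k$ equals $2\pi$ at $0$ and vanishes at all the other integers. Hence $(g_k,g_k^*)$ is a biorthogonal system.

\begin{lemma}\label{decay}
For every $f\in\An(\Omega)$ there is $\theta\in(0,1)$ such that $g_k^*(f)=O(\theta^k)$. For every $\theta\in(0,1)$, the sequence $(\theta^kg_k)$ is bounded in $\An(\Omega)$.
\end{lemma}

\begin{proof}
Let $h(u)=f(u,0,\dots,0)$. There are $C>0$ and $R\ge1$ such that $|h^{(l)}|\le CR^ll!$ on $[0,15]$ for all $l$. The derivative of $\frac k8\mathbf 1_{[0,8/k]}$ is a measure of total variation $k/4$. Hence
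\[
\|\chi_k^{(l)}\|_{L^1}\le2\pi(k/4)^l\qquad(0\le l\le k).
\]
Let $k\ge1$ and $\nu=\lfloor k/(4R)\rfloor$. Integrating by parts $\nu$ times and using $l!\le\nu^l$ for $l\le\nu$, we obtain
\[
|g_k^*(f)|\le\frac C{k^\nu}\sum_{l=0}^\nu\binom\nu l\Big(\frac k4\Big)^{\nu-l}R^l\,l!\le C\Big(\frac14+\frac{R\nu}k\Big)^\nu\le C2^{-\nu}.
\]
This proves the first assertion. For the second, note that $|\theta^ke^{ikz_1}|\le1$ on the neighbourhood $\{z\in\C^d\,;\,|\operatorname{Im}z_1|<\log(1/\theta)\}$ of $\R^d$.
\end{proof}

Let $\WW$ consist of the weights $w(k)=\eta^k$, where $\eta\in(\frac12,1)$ is rational. Given $f$, choose $\eta$ larger than the number $\theta$ in the first assertion of Lemma \ref{decay}. Then $g_k^*(f)=O(\eta^k/(k+1))$. The second assertion, applied to a number in $(\eta,1)$, gives $q(g_k)=O(\eta^{-k}/(k+1))$ for every continuous seminorm $q$. So \eqref{scale} holds, and Theorem \ref{row} applies to $\An(\Omega)$.

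\subsection{Real analytic functions: infinitely many components}

If $\Omega$ has components $\Omega_0,\Omega_1,\dots$, then $\An(\Omega)=\prod_r\An(\Omega_r)$. Let $X_r$ be the strong dual of $\An(\Omega_r)$. It is a Montel space, so it is barrelled and sequentially complete. By reflexivity, the two sequences which make $\An(\Omega_r)$ admissible also make $X_r$ admissible, with their roles exchanged. The strong dual of $\bigoplus_rX_r$ is $\An(\Omega)$, and the second assertion of Theorem \ref{sums} applies. This completes the proof of Theorem \ref{main}. \qed

\section{Final remarks}\label{sec7}

\subsection{Proof of Corollary \ref{char}}

If (3) holds, we can regroup the summands so that all of them are infinite-dimensional. Theorem \ref{sums} then gives (1), and (1) implies (2).

It remains to show that (2) fails when (3) does. The argument is of the same elementary kind as the obstructions in \cite{M2,S2}. We have $X=W\oplus\varphi$, where $W$ is a non-zero Fr\'echet space and $\varphi$ is the direct sum of countably infinitely many lines. Let $T$ be an operator on $X$. By Baire's theorem, $T(W)$ lies in a finite-dimensional extension of $W$. So each of the spaces
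\[
V_m=W+T(W)+\dots+T^m(W)
\]
is a finite-dimensional extension of $W$, and is a closed proper subspace of $X$. If $V_{m+1}=V_m$ for some $m$, then $V_m$ is a non-trivial invariant closed subspace.

Otherwise, $T$ induces surjections $V_m/V_{m-1}\to V_{m+1}/V_m$ between non-zero finite-dimensional spaces. These maps are bijective from some index $m$ on. Choose $x\in V_m\setminus V_{m-1}$. Then $T^jx\in V_{m+j}\setminus V_{m+j-1}$ for every $j$, so the invariant subspace $Y=\spn[T^jx\,;\,j\ge0]$ meets $W$ only in $0$. Hence $Y$ is the graph of a linear map from a subspace of $\varphi$ into $W$. Every subspace of $\varphi$ is closed, and every linear map defined on $\varphi$ is continuous. So $Y$ is closed, and it is different from $\{0\}$ and $X$. \qed

\subsection{Other spaces covered by Theorem \ref{row}}

For each integer $a$, choose $h_a\ge1$ so large that $w(i)=(1+i/h_a)^a$ is a weight. With these weights, the unit vectors of $s$ satisfy \eqref{scale}, and so do the unit vectors of its dual $s'$. Thus every admissible space which contains a complemented copy of $s$ or of $s'$ supports an operator with no non-trivial invariant closed subset. For $s$ itself this is the theorem of \cite{G2}. The statement also applies to the space of tempered distributions on $\R^d$, which is isomorphic to $s'$.

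\end{document}
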